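# A vortex glass phase in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vortex glass is a phase in which the rotation symmetry of a system of planar spins is spontaneously broken, although the phase of every coupling is uniformly random. Its existence in three dimensions has been studied numerically since 1990. This paper proves that a nearest neighbor model with independent Gaussian couplings has such a phase at positive temperature, in every dimension $d\ge 3$. The model is the gauge glass in which each spin also carries one of $q$ flavors. For large fixed $q$ and an interval of temperatures, the Edwards–Anderson order parameter of the phases is close to one, and almost surely there is a Gibbs measure that is not rotation invariant. The proof uses neither reflection positivity nor the Nishimori condition. It does not cover the gauge glass with a single flavor.

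## 1. Introduction

A magnetic field enters a type II superconductor as vortex lines, whose motion destroys phase coherence. M. P. A. Fisher [13] proposed that impurities can freeze the lines and restore coherence in a random pattern; see also [11]. The usual lattice model for this vortex glass is the gauge glass [17], an XY model whose couplings have independent uniform phases.

Simulations support a transition at positive temperature in the three dimensional gauge glass [3, 25]. For the related XY spin glass they suggest that three is close to the lower critical dimension [27]. To our knowledge, continuous symmetry breaking has not been proved for any short range model on $\mathbb Z^d$ with independent uniform phase disorder.

This paper gives a proof for a gauge glass with many flavors. We stress its limits. The number of flavors is large, though independent of the volume. The temperatures form an interval whose endpoints may have any ratio, but which does not reach zero.

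We first define the model and state the results, and then describe the method and the related literature. The proofs are in Section 2.

### 1.1 The model

Let $T=(\mathbb Z/L\mathbb Z)^d$, where $L$ is a power of two, and orient every edge in the positive coordinate direction. The spin at $x$ is a pair $\sigma_x=(c_x,z_x)$, with *flavor* $c_x\in\mathbb Z_q$ and *phase* $z_x\in U(1)$.

For each edge $e$ and flavors $i,j$, let $g_e(i,j)$, $\operatorname{Re}J_e(i,j)$ and $\operatorname{Im}J_e(i,j)$ be independent standard Gaussian variables. Write $\omega=(g,J)$. Given $\lambda>0$, define
$$
H_\omega(\sigma):=-\sum_{e=(x,y)}\Big[g_e(c_x,c_y)+\lambda\operatorname{Re}\big(J_e(c_x,c_y)\,\bar z_xz_y\big)\Big].
$$
The Gibbs measure $\mu$ has density $f_\omega=e^{-\beta H_\omega}/Z$ with respect to the uniform probability measure. Throughout, $\sigma$ is a sample from $\mu$, and $\mathbb E$ averages over all randomness.

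The Hamiltonian is invariant under a common rotation of all phases. The law of the disorder is invariant under a separate rotation of each $J_e(i,j)$, so there is no ferromagnetic bias in any gauge. For $q=1$ this is the gauge glass with complex Gaussian couplings.

### 1.2 Breaking of the rotation symmetry

Let $B_s=\{-s,\dots,s\}^d$. In the spirit of [30], define the Edwards–Anderson order parameter
$$
Q:=\lim_{s\to\infty}\liminf_{L\to\infty}\ \mathbb E\big|\mathbb E(z_0\mid\omega,\sigma_{T\setminus B_s})\big|^2 .
$$
The limit in $s$ exists by monotonicity. It measures how well distant spins determine the phase at the origin.

**Theorem 1.** *For every $d\ge3$ there is $b_0$ with the following property. Take $b_1\ge b_0$, $0<\lambda\le b_1^{-2}$ and $\varepsilon>0$. There is $q_0$ such that if*
$$
q\ge q_0\qquad\text{and}\qquad b_0\sqrt{\log q}\le\beta\le b_1\sqrt{\log q},
$$
*then $Q\ge1-\varepsilon$.*

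**Corollary 1.** *For these parameters, with $\varepsilon<1$, the model on $\mathbb Z^d$ almost surely has a Gibbs measure that is not invariant under rotation of the phases.*

Both are proved in Section 2.1. The restriction $d\ge3$ is necessary, since the Mermin–Wagner argument [26] applies in lower dimensions.

### 1.3 Long range order

Theorem 1 follows from a bound on the two point function that is uniform in the distance. Let $r\le L$ be a power of two. Let $P$ be an independent, uniformly random translate of the set of sites with some coordinate divisible by $r$. Fixing the spins on $P$ divides the torus into boxes with equilibrium boundary conditions.

**Theorem 2.** *The constants $b_0$ and $q_0$ can be chosen so that, for the parameters of Theorem 1, every $r$ and every $y\in\mathbb Z^d$,*
$$
\liminf_{L\to\infty}\ \mathbb E\big|\mathbb E(\bar z_0z_y\mid\omega,P,\sigma_P)\big|^2\ge1-\varepsilon .
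$$

The proof occupies Sections 2.2–2.7.

### 1.4 Proof idea

In the gauge where a Gibbs sample is constant, the disorder has a strongly log-concave law. Lipschitz functions of it are therefore concentrated. We construct such a function $X$, with auxiliary randomness, so that for two samples $X(\sigma)-X(\sigma')$ is the change in their relative phase between $0$ and $y$. It is a sum of edge angles against a unit flow, and its variance is small because $\mathbb Z^d$ is transient.

The two samples must measure their angles against the same couplings, but their flavors differ at a positive density of sites. An entropy inequality shows that the flavors differ only on small droplets. A strictly concave variational problem then gives reference flavors that both samples share and that depend on the disorder in a Lipschitz way. Finally, a minimum weight rule lifts the angles to real numbers consistently.

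### 1.5 Related literature and open problems

Continuous symmetry breaking in ferromagnets was proved by Fröhlich, Simon and Spencer [15]. The closest results with random phases are those of Abbe, Massoulié, Montanari, Sly and Srivastava [1] and of Garban and Spencer [16]. They concern the Nishimori line, where the couplings have a strong ferromagnetic bias. For centered couplings, spin glass order was recently proved in Ising models with power law interactions; see Franz [14] and the work of Okuyama and Ohzeki cited there.

At $\lambda=0$ our model is a lattice of random energy models, studied in one dimension by Franz, Parisi and Ricci-Tersenghi [31]. Lemma 3 gives it a surface tension of the kind assumed in the mosaic theory of glasses [4, 18].

Several tools are borrowed.

- Gauge fixing goes back to Nishimori [24].
- Log-concavity of Gaussian disorder given a Gibbs sample is central to recent work on free energies; see [5, 14, 22] and their references.
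- The shift in Lemma 1(b) is a form of stochastic stability [2].
- The coarse graining of contours is due to Fisher, Fröhlich and Spencer [12]. Ding and Zhuang [7] applied it to free energies.
- Section 2.5 uses Moreau's regularization [23].
- The cluster argument in Lemma 7 comes from minimum weight decoding [6, 19].

The main open problem is the case $q=1$. It would also be natural to extend Theorem 1 to all lower temperatures, to remove the real couplings $g$, and to treat non-abelian symmetry groups.

## 2. Proofs

Put $a=\sqrt{\log q}$, $b=\beta/a$ and $N=L^d$. Note that $b\lambda\le1/b_0$. Constants $C,c$ depend only on $d$, while $C_*,c_*$ may also depend on $b_1$ and $\lambda$. We take $b_0$ large, then $q$ large, and $L$ large in terms of everything else. Distances are in the supremum norm.

### 2.1 Proof of Theorem 1 and Corollary 1

Assume Theorem 2. Fix $s$ and $y\notin B_s$. On the event $P\cap B_s=\emptyset$,
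$$
\mathbb E(\bar z_0z_y\mid\omega,P,\sigma_P)=\mathbb E\big(z_y\,\mathbb E(\bar z_0\mid\omega,\sigma_{T\setminus B_s})\bigm|\omega,P,\sigma_P\big).
$$
This event has probability at least $1-d(2s+1)/r$. Jensen's inequality and $r\to\infty$ give Theorem 1.

On $\mathbb Z^d$, consider the largest modulus of the mean of $z_x$ in $x+B_s$, over all boundary conditions. It decreases in $s$ to a limit $m_x(\omega)$, and $\mathbb E m_0^2\ge Q>0$. By ergodicity, almost surely $m_x>0$ for some $x$. A subsequential limit of the maximizing measures is a Gibbs measure in which $z_x$ has nonzero mean. $\square$

### 2.2 Proof of Theorem 2: fixing the gauge

Configurations form a group under addition of flavors and multiplication of phases. Call its identity $o$. For $\sigma=(c,z)$, let $\omega^\sigma$ be the disorder whose entries on $e=(x,y)$ are
$$
g_e(i+c_x,j+c_y)\qquad\text{and}\qquad J_e(i+c_x,j+c_y)\,\bar z_xz_y .
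$$
Then $H_{\omega^\sigma}(\tau)=H_\omega(\sigma\tau)$. For fixed $\sigma$, the map $\omega\mapsto\omega^\sigma$ preserves the Gaussian law $\Gamma$.

For the Gibbs sample, put $K:=\omega^\sigma$. It follows that $\sigma$ is uniform and independent of $K$, and that $K$ has law $f_K(o)\,\Gamma(dK)$. Any gauge invariant function of $(\omega,\sigma)$ is a function of $K$.

Since $-\log f_K(o)=\log Z(K)+\beta H_K(o)$ is convex in $K$, the concentration inequality for strongly log-concave measures [20] gives
$$
\mathbb E e^{\theta(F(K)-\mathbb EF(K))}\le e^{\theta^2s^2/2}\qquad\text{for $s$-Lipschitz $F$ and }\theta\in\mathbb R. \tag{1}
$$

We often use the following consequence of Jensen's inequality. For any random index $I\in\{1,\dots,M\}$,
$$
\mathbb EY_I\le\begin{cases}\log M&\text{if }\mathbb Ee^{Y_i}\le1\text{ for all }i,\\ s\sqrt{2\log M}&\text{if }\mathbb Ee^{\theta Y_i}\le e^{\theta^2s^2/2}\text{ for all }i\text{ and }\theta>0.\end{cases}\tag{2}
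$$

For $A\subseteq T$, let $E(A)$ be the set of edges with both ends in $A$, let $\partial A$ be the set with exactly one end in $A$, and let $\bar E(A)$ be their union. Let $\Phi(A)$ be the expected log partition function on $A$ with free boundary. We write $f(\sigma_A)$ and $f(\sigma_A\mid\sigma_B)$ for marginal and conditional densities given $\omega$. Define
$$
u_0=\mathbb Eg_e(c_x,c_y),\quad u_1=\mathbb E\big[J_e(c_x,c_y)\bar z_xz_y\big],\quad u=u_0+\lambda u_1,\quad \kappa=\frac{\mathbb E\log f(\sigma)}{dN}.
$$
The law of $K$ is invariant under complex conjugation, so $u_1$ is real. With $M_e=\max_{i,j}|J_e(i,j)|$, we have $u_0\le2a$ and $|u_1|\le\mathbb EM_e\le Ca$.

**Lemma 1.**

(a) *For every $A$, $\Phi(A)\ge(\beta u-\kappa)|E(A)|$, with equality for $A=T$.*

(b) *For $S\subseteq T$, let $\mu(c_S)$ be the Gibbs probability of the flavors that $\sigma$ has on $S$. Then $\mathbb E\,\mu(c_S)^{-1/2}\le(2e^{2a^2/b})^{|S|/2}$.*

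(c) *$\kappa\ge a^2/(2d)$ and $u_1\ge c_*a$.*

*Proof.* (a) For a set $O$ of edges, let $k(O)$ be the relative entropy of the law of $K_O$ with respect to the Gaussian law. For the set of all edges it equals $dN\kappa$.

We use Shearer's inequality for relative entropy with respect to a product measure [21]. It says that if a random set contains each coordinate with probability $p$, then the mean relative entropy of the corresponding marginal is at most $p$ times the full relative entropy. Translations and coordinate permutations act transitively on edges and preserve the law of $K$. Hence $k(O)\le\kappa|O|$.

The conditional law of $\sigma_A$ given $\omega_{E(A)}$ has mean relative entropy $k(E(A))$ and mean energy $-u|E(A)|$. Insert it in the Gibbs variational principle. For $A=T$ it is the Gibbs measure, so equality holds.

(b) Assign to each site of $S$ its outgoing edge in the first direction. Let $n(\tau)$ count the assigned edges on which the flavor pairs of $\tau$ and $\sigma$ differ, and put $G=\int q^{-n(\tau)}\mu(d\tau)$.

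Let $\Sigma$ be the sum of the real entries of $K$ with index $(0,0)$ on these edges. Adding $s=a/b$ to each such entry divides $f_K(o)$ by $G$. A Gaussian change of variables and (1) give
$$
\mathbb EG^{-1}=\mathbb Ee^{s\Sigma-s^2|S|/2}\le e^{su_0|S|}\le e^{2a^2|S|/b}.
$$
Now draw flavors on $S$ from $\mu$, and replace each one, independently with probability $1/2$, by a uniformly chosen different flavor. The resulting law $\tilde\mu$ satisfies $\tilde\mu(c_S)\ge2^{-|S|}G$ and $\mathbb E[\tilde\mu(c_S)/\mu(c_S)]=1$. The Cauchy–Schwarz inequality proves (b).

(c) By (b), the entropy of one flavor given $\omega$ is at most $\log2+2a^2/b$. So $d\kappa\ge a^2-\log2-2a^2/b\ge a^2/2$.

Jensen's inequality gives $\Phi(T)\ge0$, so $u\ge\kappa/\beta$. Therefore
$$
u_0\ge\frac a{2db_1}-C\lambda a\ge\frac a{4db_1}.
$$
Let $\chi_{ij}$ be the indicator that $e$ has flavors $(i,j)$. Gaussian integration by parts yields
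$$
u_1=\beta\lambda\,\mathbb E\Big[1-\sum_{i,j}|\mu(\chi_{ij}\bar z_xz_y)|^2\Big]\ge\beta\lambda\,\mathbb E\Big[1-\sum_{i,j}\mu(\chi_{ij})^2\Big]=\lambda u_0.\qquad\square
$$

### 2.3 Proof of Theorem 2: the cost of a droplet

A *droplet* is a finite connected set $D\subset\mathbb Z^d$ with connected complement. If $|\partial D|=n$, then $D$ has diameter at most $n$ and volume at most $n^{d/(d-1)}$. Its boundary is connected up to steps of bounded length [29]. Thus the family $\mathcal D_n$ of such droplets containing $0$ has at most $C^n$ members. We also use the elementary bound
$$
\#\{\text{sequences of $M$ steps in $\mathbb Z^d$ of total length at most }m\}\le\big(C(1+m/M)\big)^{dM}. \tag{3}
$$

Fix any translate of the dyadic grid. Let $D_k$ be the union of the grid cubes of side $2^k$ that are at least half filled by $D$, so that $D_0=D$. Put $n_k=n2^{-k(d-1)}$.

**Lemma 2** (after [12]). *For $D\in\mathcal D_n$, the set $D_k\triangle D_{k+1}$ consists of at most $Cn_k$ cubes of side $2^k$, and $D_k$ is empty when $n_k<c$. The pair $(D_k,D_{k+1})$ takes at most $e^{C(k+1)n_k}$ values.*

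*Proof.* Consider the parent of a cube of $D_k\triangle D_{k+1}$, or the two cubes that share a boundary face of $D_k$. Both $D$ and its complement fill a fixed fraction of this region. By the relative isoperimetric inequality, the region contains at least $c2^{k(d-1)}$ edges of $\partial D$. So there are at most $Cn_k$ such cubes or faces.

The faces determine $D_k$. Following $\partial D$, one can visit all of them from the origin by a tour of length $Cn$. Now apply (3). $\square$

Let $S$ be the set of sites of $D$ with a neighbor outside $D$. Let $Z_D$ be the partition function in $D$ with boundary condition $\sigma$. Let $Z_D^{\ne}$ be its restriction to configurations whose flavor differs from that of $\sigma$ at every site of $S$. Define
$$
F_D:=\log\frac{Z_D^{\ne}}{Z_D}+4\beta\lambda\sum_{e\in\partial D}M_e .
$$
Because of the last term, $e^{F_D}$ bounds the ratio $Z_D^{\neq}/Z_D$ for every choice of the boundary phases.

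**Lemma 3.** *For every $n$ with $\mathcal D_n\neq\emptyset$, and $L$ large in terms of $n$,*
$$
\mathbb E\max_{D\in\mathcal D_n}F_D\le-\frac{a^2n}{8d}.
$$

*Proof.* Let $D$ be a maximizer, chosen as a function of $K$. Take the grid to be a uniformly random translate, independent of everything else. We apply (2) conditionally on the grid. By Gaussian concentration and (2), the sum of $M_e$ over the edges meeting $S$ has mean at most $Can$.

We need the following chaining bound. Suppose that $Y_\emptyset=0$, and that for deterministic $A,A'$ the difference $Y_A-Y_{A'}$ satisfies the second condition in (2) with $s^2=C\beta^2|A\triangle A'|$. Lemma 2 and $d\ge3$ then give
$$
\mathbb EY_D\le C\beta\sum_k\sqrt{2^{kd}n_k\cdot(k+1)n_k}\le C\beta n. \tag{4}
$$

*Step 1: the numerator.* For a deterministic droplet, give each edge of $\partial D$ a fresh standard Gaussian energy for each flavor of its inner end, with no phase term. Let $W_D$ be the resulting log partition function, averaged over the fresh variables. It is a gauge invariant function of $\omega_{E(D)}$.

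Drop the boundary phase terms from $Z_D^{\ne}$, and call the result $\tilde Z_D$. On $\partial D$ it involves only real entries of $K$ with index other than $(0,0)$, and it increases in them. The density $f_K(o)$ decreases in these entries. By Harris's inequality, given all other entries, they are stochastically dominated by independent standard Gaussians. Hence, for $\theta>0$,
$$
\mathbb Ee^{\theta(\log\tilde Z_D-W_D)}\le e^{\theta^2\beta^2n/2}.
$$

Next, write $Z$ as the free partition function of $T\setminus D$ times the average of $Z_D$ under the free Gibbs measure there. Apply Jensen's inequality to this average and to the variables $J_e$ on $\partial D$. This gives
$$
\mathbb E(\log Z\mid\omega_{E(D)})\ge\Phi(T\setminus D)+W_D .
$$
Put $Y_A=\mathbb E(\log Z\mid\omega_{E(A)})-\Phi(T)$. By Lemma 1(a),
$$
W_D\le Y_D+(\beta u-\kappa)|\bar E(D)|.
$$
The process $Y$ satisfies the hypothesis of (4), by Gaussian concentration given $\omega_{E(A\cap A')}$. So for the random droplet,
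$$
\mathbb E\log Z_D^{\ne}\le(\beta u-\kappa)\,\mathbb E|\bar E(D)|+C\beta\lambda an+C\beta n. \tag{5}
$$

*Step 2: the denominator.* The quantity $\log Z_D+\log f(\sigma_D\mid\sigma_{T\setminus D})$ is $-\beta$ times the energy of $\sigma$ on $\bar E(D)$. For deterministic $D$ this is linear in $K$. By (1) and (4),
$$
\mathbb E\log Z_D\ge\beta u\,\mathbb E|\bar E(D)|-\mathbb E\log f(\sigma_D\mid\sigma_{T\setminus D})-C\beta n. \tag{6}
$$

Order $T$ by listing the children of every grid cube in one fixed order. Let $\sigma_{<x}$ denote the spins preceding $x$, and put $j_x=\log f(\sigma_x\mid\sigma_{<x})$. The chain rule and the Markov property give
$$
\log f(\sigma_{D\setminus S}\mid\sigma_S)=\sum_{x\in D}j_x-\log f(\sigma_S)+\sum_{x\notin D}\big[j_x-\log f(\sigma_x\mid\sigma_{<x},\sigma_S)\big].
$$
For deterministic $D$, the exponential of the last sum has mean one. To see this, reveal $\sigma_S$ first and then the other spins in order. By (2), this sum contributes at most $Cn$.

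Let $\Delta=2\beta\lambda\sum_{e\in\bar E(S)}M_e$. Given all other spin variables, the density of the phases on $S$ lies between $e^{-\Delta}$ and $e^{\Delta}$. Thus
$$
\log f(\sigma_S\mid\sigma_{T\setminus D})-\log f(\sigma_S)\le2\Delta-\log\mu(c_S).
$$
Lemma 1(b) and (2) now give
$$
\mathbb E\log f(\sigma_D\mid\sigma_{T\setminus D})\le\mathbb E\sum_{x\in D}j_x+C\big(\beta\lambda a+a^2/b+1\big)n. \tag{7}
$$

*Step 3: the sum of the $j_x$.* A bar will denote expectation given the grid. Averaging $\bar j_x$ over the grid gives $d\kappa$. Since $D$ is independent of the grid,
$$
\mathbb E\sum_{x\in D}\bar j_x=d\kappa\,\mathbb E|D|.
$$
For a grid cube $V$, put $j_V=\sum_{x\in V}j_x$. Then $\sum_{x\in D}(j_x-\bar j_x)$ is a sum of terms $\pm(j_V-\bar j_V)$, over all $k$ and all cubes $V$ of $D_k\triangle D_{k+1}$. The variable $j_V$ depends on the whole torus, so we compare it with two local ones.

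Fix a power of two $h\ge2$. For $V$ of side $\ell=2^k$, let $B$ be its ancestor of side $\ell h_k$, where $h_k=h2^{\lceil k/10\rceil}$. Consider the log density of $\sigma_V$ given the earlier spins of $B$. Call it $j_V^+$ when computed in the Gibbs measure on $B$ with boundary condition $\sigma$, and $j_V^-$ when computed in the free Gibbs measure on $B$. Nonnegativity of relative entropy gives $\bar j_V^-\le\bar j_V\le\bar j_V^+$. With $\delta_V=\bar j_V^+-\bar j_V^-$, we get
$$
\begin{aligned}
j_V-\bar j_V&\le(j_V-j_V^+)+(j_V^+-\bar j_V^+)+\delta_V,\\
\bar j_V-j_V&\le(j_V^--j_V)+(\bar j_V^--j_V^-)+\delta_V .
\end{aligned}
$$
We bound the three kinds of terms in turn.

*Likelihood ratios.* For a deterministic family of cubes of side $\ell$, $\exp\sum(j_V^--j_V)$ has mean one, by revealing the spins in order. The same holds for $\exp\sum(j_V-j_V^+)$ if all the ancestors $B$ lie in one of the $2^d$ parity classes. In that case, reveal all spins in the other classes first and use the Markov property. By (2) and Lemma 2, these terms contribute at most $C\sum_k(k+1)n_k\le Cn$.

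*Centered terms.* Each $j_V^\pm$ is a difference of two log partition functions. It is a $C\beta|B|^{1/2}$-Lipschitz function of $K_{\bar E(B)}$. Each $B$ contains $h_k^d$ cubes, so a sum over $Cn_k$ cubes has squared Lipschitz constant at most $C\beta^2n_k\ell^dh_k^{2d}$. By (1) and (2), these terms contribute at most
$$
C\beta n\sum_k\sqrt{k+1}\;2^{k(1-d/2)}h_k^d\le Ch^d\beta n .
$$

*Mean differences.* The sum of $j_V^+-j_V^-$ over $V\subset B$ is the log ratio of the two Gibbs densities on $B$. Hence
$$
\sum_{V\subset B}\delta_V\le C\beta a(\ell h_k)^{d-1}.
$$
The number $\delta_V\ge0$ depends only on the position of $V$ in $B$. Given $D$ and the grid up to side $2\ell$, the parent of $V$ has a uniform position in $B$. So $\delta_V$ has conditional mean at most $C\beta a\ell^{d-1}/h_k$. These terms contribute at most $C\beta an/h$.

Take $h$ between $b_1^2$ and $2b_1^2$. Combine these bounds with (5), (6), (7) and $|\bar E(D)|=d|D|+n/2$. The volume terms cancel, leaving
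$$
\mathbb EF_D\le-\frac{\kappa n}2+\frac{Ca^2n}{b_0}+C_*an .
$$
Lemma 1(c) completes the proof. $\square$

### 2.4 Proof of Theorem 2: sparse sets

Call a random set $\mathcal X$ *sparse* if it is a union of sets $\mathcal X_n$, $n\ge1$, such that
$$
\mathbb P(x_1,\dots,x_k\in\mathcal X_n)\le e^{-c_*a^2k\sqrt n}
$$
whenever the points are at mutual distances greater than $3n$. In that case $\mathbb P(x\in\mathcal X)\to0$ as $q\to\infty$. An *animal* is a set of sites connected by steps of length one in the supremum norm.

**Lemma 4.** *Fix $\eta>0$. If $\mathcal X$ is sparse and $q$ is large, then for all $x$ and $m$, the probability that some animal of size $m$ containing $x$ has at least $\eta m$ sites in $\mathcal X$ is at most $e^{-m^c}$.*

*Proof.* For some $n$, such an animal has at least $\eta m/(2n^2)$ sites in $\mathcal X_n$. Among them are $k=\lceil c\eta m/n^{d+2}\rceil$ points at mutual distances greater than $3n$. A tour of the animal and (3) show that there are at most $(Cn^{d+2}/\eta)^{dk}$ choices for these points. So for large $q$ the probability is at most $\sum_ne^{-c_*a^2k\sqrt n/2}$. Finally, $k\sqrt n\ge\max\{\sqrt n,(c\eta m)^{1/(2d+4)}\}$. $\square$

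Put $t=a^2/(16d)$, and call $D$ *unstable* if $F_D>-t|\partial D|$. Let $\mathcal U$ be the union of the unstable droplets with $|\partial D|\le2dr^d$.

This set is sparse. Indeed, the maximum in Lemma 3 depends only on edges within distance $n+1$ of the origin, and its squared Lipschitz constant is at most $C\beta^2n^{d/(d-1)}$. Apply (1) to the sum of $k$ separated translates of this maximum. The resulting bound is $\exp(-c_*a^2kn^{(d-2)/(d-1)})$, and $(d-2)/(d-1)\ge1/2$.

For $\rho\in[1,\infty]$, let $\mathcal C_\rho(\sigma)$ be the set of configurations $\tau$ such that

- $\tau=\sigma$ on $P$, and
- every nearest neighbor component of the set where the flavors of $\tau$ and $\sigma$ differ has diameter at most $\rho$.

Put $\gamma=c_0a^2/\rho$, where $c_0=c_0(d)$ is small.

**Lemma 5.** *Given $(\omega,P,\sigma)$, sample $\tau$ from $\mathcal C_\rho(\sigma)$ with density proportional to $e^{-\beta H+U}$. Here $U$ is a sum of site and edge terms, each bounded by $2\gamma$, which may depend on $(\omega,P,\sigma)$. Then the flavors of $\tau$ and $\sigma$ agree outside the union of $\mathcal U$ and another sparse set. At each $x\notin\mathcal U$, they agree with conditional probability at least $0.95$.*

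*Proof.* Filling the holes of a component of disagreement gives a droplet $D$ that avoids $P$ and has diameter at most $\rho$. The flavors disagree on $S$ and agree at all outer neighbors of $D$.

Fix such a droplet, and condition on $\tau$ outside it, with agreement at the outer neighbors. Every configuration inside $D$ is then allowed by $\mathcal C_\rho(\sigma)$. Since $|D|\le C\rho|\partial D|$, the conditional probability that $D$ is a filled component is at most
$$
e^{F_D+C\gamma|D|}\le e^{F_D+t|\partial D|/2}.
$$
If $D$ is not unstable, this is at most $e^{-t|\partial D|/2}$. These bounds multiply over separated droplets. Summing over the at most $C^n$ droplets of boundary size $n$ through each point proves both claims. $\square$

Let $\sigma'$ be obtained from $\sigma$ by resampling all spins outside $P$ from their conditional law. The pair $(\sigma,\sigma')$ is exchangeable given $(\omega,P)$. Lemma 5 applies to $\tau=\sigma'$, with $\rho=\infty$.

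### 2.5 Proof of Theorem 2: common reference flavors

Let $\Psi(\tau)$ be the vector that lists the indicator of the flavor at each site, together with $\chi_{ij}$ and $\lambda\chi_{ij}\bar z_xz_y$ for each edge and all $i,j$. Then $-H_\omega(\tau)=\omega\cdot\Psi(\tau)$, for a real bilinear pairing with $|\omega\cdot m|\le|\omega||m|$.

For a law $\pi$ on configurations equal to $\sigma$ on $P$, put $m(\pi)=\int\Psi\,d\pi$ and
$$
\mathcal J(\pi):=\beta\,\omega\cdot m(\pi)-\operatorname{Ent}(\pi)-\frac\gamma2|m(\pi)|^2 .
$$
Here $\operatorname{Ent}$ is relative entropy with respect to uniform spins outside $P$.

For finite $\rho$, let $\pi_\sigma$ be the unique maximizer of $\mathcal J$ among laws on $\mathcal C_\rho(\sigma)$. It also maximizes the functional in which the quadratic term is linearized at $m(\pi_\sigma)$. So it has the form required in Lemma 5, with $U(\tau)$ equal to $-\gamma$ times the inner product of $m(\pi_\sigma)$ and $\Psi(\tau)$. Moreover, every law $\pi$ on $\mathcal C_\rho(\sigma)$ satisfies
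$$
\mathcal J(\pi)\le\mathcal J(\pi_\sigma)-\frac\gamma2|m(\pi)-m(\pi_\sigma)|^2. \tag{8}
$$
Let $p_x^\rho(\sigma)\in\mathbb R^q$ be the law of the flavor at $x$ under $\pi_\sigma$.

**Lemma 6.**

(a) *In the gauge where $\sigma=o$, the vector $(p_x^\rho)_{x\in T}$ is a $C_*\rho$-Lipschitz function of $K$ in the Euclidean norm.*

(b) *$\mathbb E|p_x^\rho(\sigma)-p_x^\rho(\sigma')|^2\le C_*\rho\,e^{-\rho^c/2}$.*

*Proof.* (a) The construction is gauge covariant, and $\mathcal C_\rho(o)$ does not depend on $K$. Write (8) for two values of $K$, each tested on the other maximizer, and add. This gives $\gamma|\Delta m|^2\le\beta|\Delta K||\Delta m|$. Finally, $\beta/\gamma\le C_*\rho$.

(b) Sample $\tau$ from $\pi_\sigma$, conditionally independently of $\sigma'$. Let $V$ be the union of those components of flavor disagreement between $\tau$ and $\sigma'$ whose diameter exceeds $\rho$. By Lemma 5, $V$ is covered by three sparse sets. Lemma 4 gives
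$$
p:=\mathbb P(x\in V)\le3e^{-\rho^c}.
$$
This probability does not depend on $x$, because $P$ is a uniform translate.

On $V$, replace the flavors of $\tau$ by those of $\sigma'$. The new configuration lies in $\mathcal C_\rho(\sigma')$. Call its conditional law $\tilde\pi$. We estimate the change in each term of $\mathcal J$.

- The energy term changes in mean by at most $C\beta aN\sqrt p$, by the Cauchy–Schwarz inequality.
- We recover $\tau$ by recording, at each site, whether it is in $V$ and, if so, its old flavor. So the mean increase in $\operatorname{Ent}$ is at most $N(C\sqrt p+p\log q)$.
- The quadratic term changes in mean by at most $C\gamma Np$. Also $\mathbb E|m(\tilde\pi)-m(\pi_\sigma)|^2\le CNp$.

The functional $\mathcal J$ is the same for $\sigma$ and $\sigma'$, and $\mathbb E\mathcal J(\pi_\sigma)=\mathbb E\mathcal J(\pi_{\sigma'})$. So (8), applied to $\sigma'$, gives
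$$
\frac\gamma2\,\mathbb E|m(\tilde\pi)-m(\pi_{\sigma'})|^2\le\mathbb E\big[\mathcal J(\pi_\sigma)-\mathcal J(\tilde\pi)\big]\le C_*a^2N\sqrt p .
$$
The triangle inequality and translation invariance finish the proof. $\square$

### 2.6 Proof of Theorem 2: lifting the angles

Fix $y\ne0$, a small exponent $\delta=\delta(d)\in(0,1/2)$ and a large integer $R$. Define
$$
k(x)=\big\lfloor\log_2\big(R+\operatorname{dist}(x,\{0,y\})\big)\big\rfloor,\qquad\rho(x)=2^{\delta k(x)}.
$$
For an edge or plaquette, use the values at its lowest vertex. For large $R$, $k$ changes by at most one within distance $C\rho(x)$ of $x$. Let $\Lambda'=B_M$ and $\Lambda=B_{2M}$, where $M=10(|y|+R)$.

We use cochains on the cubical complex of $\Lambda$, with coboundary $\mathrm d$. Two plaquettes are adjacent if they lie in a common three dimensional cube.

A *datum* consists of a complex number $Y_e$ for each edge and two weights $w_p^\pm\in[1,2]$ for each plaquette. Let $\alpha_e$ be the principal argument of $Y_e$. Write
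$$
\mathrm d\alpha=\phi+2\pi\nu,\qquad\phi_p\in(-\pi,\pi],\quad\nu_p\in\mathbb Z .
$$
Then $|\nu_p|\le2$. Also $\nu_p=0$ if $|\alpha_e|<\pi/4$ on all four edges of $p$. The flux $\phi$ is unchanged by gauge transformations of $Y$.

Call a datum *regular* if

- no $Y_e$ lies in $(-\infty,0]$ and no $\phi_p$ equals $\pi$;
- the weights are linearly independent over $\mathbb Q$;
- for each plaquette $p$, every connected set $A\ni p$ of at least $\rho(p)$ plaquettes satisfies $|A\cap\operatorname{supp}\nu|\le|A|/20$.

**Lemma 7.** *To each regular datum one can assign a real $1$-cochain $\xi$ on $\Lambda'$ with the following properties.*

(i) *$\xi_e\equiv\alpha_e\pmod{2\pi}$ and $|\xi_e|\le C\rho(e)^C$.*

(ii) *$\mathrm d\xi$ depends only on $\phi$ and the weights.*

(iii) *Two regular data that agree within distance $C\rho(e)$ of $e$ give the same $\xi_e$.*

(iv) *If $\nu$ vanishes within that distance, then $\xi_e=\alpha_e$.*

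(v) *Conjugating $Y$ and exchanging $w^+$ with $w^-$ changes $\xi$ to $-\xi$.*

*Proof.* Among integer $2$-cochains $\hat\nu$ with $\mathrm d\hat\nu=\mathrm d\nu$, choose the one that minimizes
$$
\sum_p\big(w_p^+\max(\hat\nu_p,0)+w_p^-\max(-\hat\nu_p,0)\big).
$$
It is unique because the weights are linearly independent. Since $2\pi\,\mathrm d\nu=-\mathrm d\phi$, it depends only on $\phi$ and the weights.

Put $\mathcal S=\operatorname{supp}\nu\cup\operatorname{supp}\hat\nu$, and let $G$ be a component of $\mathcal S$. Replacing $\hat\nu$ by $\nu$ on $G$ preserves the constraint. Hence $\sum_G|\hat\nu_p|\le2\sum_G|\nu_p|$, and
$$
|G|\le5\,|G\cap\operatorname{supp}\nu|. \tag{9}
$$
By regularity, $|G|<\rho(p)$ for each $p\in G$.

So $\nu-\hat\nu$ is a sum of closed integer cochains, one for each component of its support, and all these components are small. Enlarge the bounding box of each component by one. If the enlarged box meets $\Lambda'$, it is far from the boundary of $\Lambda$.

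Since $d\ge3$, the second cohomology of a box relative to its boundary vanishes. Thus each such piece has an integer primitive supported in its enlarged box. Successive summation in the coordinate directions gives a primitive that is linear in the piece and bounded by a fixed power of the size of the box. Let $\psi$ be the sum of these primitives, and set
$$
\xi=\alpha-2\pi\psi .
$$
Then $\mathrm d\xi=\phi+2\pi\hat\nu$ on $\Lambda'$. This proves (i), (ii) and (v). By (9), every component of $\mathcal S$ meets $\operatorname{supp}\nu$, which gives (iv).

For (iii), let $A\ni p$ be connected with $|A|\ge\rho(p)$. Form $A^+$ by adding all components of $\mathcal S$ that meet $A$. By (9) and regularity, $|A^+\cap\mathcal S|\le|A^+|/4$. Since $|A^+|\le|A|+|A^+\cap\mathcal S|$, it follows that $|A\cap\mathcal S|\le|A|/3$.

Now take two regular data, with sets $\mathcal S$ and $\mathcal S'$. By the last bound, the component of $\mathcal S\cup\mathcal S'$ through any $p$ has fewer than $\rho(p)$ plaquettes. If the data agree on such a component, we may exchange the two minimizers there without violating either constraint. By uniqueness, they coincide there. So both data have the same $\nu-\hat\nu$ near $e$, and hence the same $\xi_e$. $\square$

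### 2.7 Proof of Theorem 2: conclusion

Take the following independent auxiliary variables:

- at each site, a threshold uniform on $[0.6,0.9]$ and a uniform spare flavor;
- on each edge, a standard complex Gaussian variable $\zeta_e$;
- on each plaquette, weights $w_p^\pm$ uniform on $[1,2]$.

Let $\hat c_x$ be the flavor whose probability under $p_x^{\rho(x)}(\sigma)$ exceeds the threshold at $x$. If there is none, use the spare flavor. For $e=(x,x')$, put
$$
Y_e=\big(J_e(\hat c_x,\hat c_{x'})+\zeta_e\big)\bar z_xz_{x'} .
$$
This defines the datum of $\sigma$. Define the datum of $\sigma'$ with the same auxiliary variables. In the gauge of $\sigma$, the auxiliary variables keep their law and are independent of $K$.

*The data are regular.* By Lemma 5, $\hat c_x=c_x$ outside $\mathcal U$. Let $\mathcal V$ be the set of endpoints of edges with
$$
\big|\big(J_e(c_x,c_{x'})+\zeta_e\big)\bar z_xz_{x'}-u_1\big|>u_1/2 .
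$$
The left side has bounded mean and is Lipschitz in $K$ and the rotated $\zeta_e$. Inequality (1) also holds jointly for these variables. With Lemma 1(c), it shows that $\mathcal V$ is sparse.

Every plaquette in $\operatorname{supp}\nu$ has a vertex in $\mathcal U\cup\mathcal V$. Apply Lemma 4, with $\eta$ small depending on $d$, to the vertices of a connected set of plaquettes. The datum fails to be regular with probability at most $C\sum_xe^{-c\rho(x)^c}$.

*The reference flavors are common.* The conditional probability that $\hat c_x$ differs for $\sigma$ and $\sigma'$ is at most $C|p_x^{\rho(x)}(\sigma)-p_x^{\rho(x)}(\sigma')|$. Lemma 6(b) bounds the mean of this quantity.

Let $\mathcal E$ be the event that both data are regular and have the same $\hat c$ on $\Lambda$. Summing over $x$ shows that $\mathbb P(\mathcal E)\to1$ as $R\to\infty$, uniformly in $y$, $r$ and large $q$.

*The relative phase.* Choose a unit flow $v$ from $0$ to $y$, supported in $\Lambda'$, with
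$$
|v_e|\le C\big(1+\operatorname{dist}(e,\{0,y\})\big)^{1-d}.
$$
For example, spread the mass from each point over concentric boxes of doubling sides up to order $|y|$, and translate one largest box onto the other.

Extend $\xi_e$ to arbitrary data as follows. If the datum within distance $C\rho(e)$ of $e$ is the restriction of a regular datum, use the value given by Lemma 7(iii). Otherwise put $\xi_e=0$. The extension is local, obeys the bound in (i), and satisfies (v). Define
$$
X(\sigma)=\sum_ev_e\xi_e .
$$
On $\mathcal E$, the two data differ by a gauge transformation. By (ii), $\xi(\sigma)-\xi(\sigma')$ is closed on $\Lambda'$, so it is the gradient of a real function. By (i),
$$
e^{i(X(\sigma)-X(\sigma'))}=\bar z_0z_y\,z_0'\bar z_y'\qquad\text{on }\mathcal E. \tag{10}
$$

It remains to show that $X$ is small. Write $X=X_{\rm near}+X_{\rm far}$, according to whether $e$ is within distance $R$ of $\{0,y\}$.

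*The far part.* Fix $P$ and work in the gauge of $\sigma$. Conjugation preserves the law of $K$ and leaves every $p_x^\rho$ unchanged. So (v) gives $\mathbb EX_{\rm far}=0$.

Given $K$, each $\xi_e$ depends only on auxiliary variables within distance $C\rho(e)$. Therefore
$$
\operatorname{Var}(X_{\rm far}\mid K)\le C\sum_{2^k\ge R/2}2^{k(2-d+C\delta)}.
$$

Now change $K$ by $\Delta K$, and let $\Delta p_x$ be the change in $p_x^{\rho(x)}$. Couple the thresholds, and then the Gaussian variables $\zeta_e$. The law of the datum near $e$ changes in total variation by at most $C\sum(|\Delta p_x|+|\Delta K_{e'}|)$, where the sum is over sites and edges within distance $C\rho(e)$.

There are at most $C2^{kd}$ sites with $k(x)=k$. Lemma 6(a) and the Cauchy–Schwarz inequality show that $\mathbb E(X_{\rm far}\mid K)$ has Lipschitz constant at most
$$
C_*\sum_{2^k\ge R/2}2^{k(1-d)}\,2^{kd/2}\,2^{C\delta k}.
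$$
Since $d\ge3$, we may fix $\delta$ so small that both sums are bounded by $C_*R^{-1/4}$. By (1),
$$
\mathbb EX_{\rm far}^2\le C_*R^{-1/4}.
$$

*The near part.* Fix $R$ and let $q\to\infty$. The probability that $\mathcal U\cup\mathcal V$ comes within distance $2R$ of $\{0,y\}$ tends to zero. By (1) and Lemma 1(c), $Y_e/u_1\to1$ in probability for each edge in that region. By (iv), $1_{\mathcal E}X_{\rm near}\to0$ in probability. The convergence is uniform in $y$, $r$ and $\beta$.

The same estimates hold for $\sigma'$. Choose $R$ large and then $q_0$ large. By (10),
$$
\mathbb E\operatorname{Re}\big(\bar z_0z_y\,z_0'\bar z_y'\big)\ge1-\varepsilon .
$$
Given $(\omega,P,\sigma_P)$, the samples $\sigma$ and $\sigma'$ are independent and identically distributed. So the left side equals $\mathbb E|\mathbb E(\bar z_0z_y\mid\omega,P,\sigma_P)|^2$. This proves Theorem 2. $\square$
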